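# A widely-connected plane set with no indecomposable compactification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a widely-connected $G_\delta$ subset $W$ of the plane such that every compactification of $W$, including $\beta W$, is decomposable and has exactly one composant. This answers two questions of Mioduszewski and disproves a conjecture of Bellamy. We also construct a locally compact indecomposable connected space, and indecomposable one-to-one images of the half-line and the line, that have no indecomposable or irreducible compactification.

## 1. Introduction

Compactifications are Hausdorff. A *continuum* is a compact connected Hausdorff space. The *composant* of a point in a continuum is the union of the proper subcontinua containing it. A continuum is *irreducible* if it has more than one composant.

A connected space is *widely-connected* if all of its non-degenerate connected subsets are dense (Swingle [11]). It is *indecomposable* if each of its connected subsets is dense or nowhere dense. Thus widely-connected spaces are indecomposable. For continua, indecomposability is equivalent to not being the union of two proper subcontinua.

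Mioduszewski [7] asked the following about a widely-connected space $W$.

**(A)** Is $\beta W$ indecomposable?

**(B)** If $W$ is separable and metrizable, does it have an indecomposable metric compactification?

These became Problems 521 and 520 of *Open Problems in Topology II*, where Bellamy [1] conjectured a positive answer to (B).

### Previous results

Lipham [3] proved that $\beta X$ is indecomposable if and only if $X$ is *strongly indecomposable*. This means that whenever $U,V$ are disjoint non-empty open sets, $U$ is not contained in one quasi-component of $X\setminus V$. For indecomposable connected separable metrizable $X$, he showed that this is equivalent to having an indecomposable metric compactification, and also to having an irreducible compactification. He left open whether these conditions can fail.

The strongest negative result was his widely-connected set $\widetilde W\subset\mathbb R^3$ that lies in a single composant of each of its compactifications [3, Example 4]. He gave a planar version in [5]. Both sets nevertheless have indecomposable metric compactifications. So does his completely metrizable widely-connected plane set [4].

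In [6] he proved that indecomposable dense meager composants are strongly indecomposable. He also recorded as open, while suspecting that an example exists, whether *any* indecomposable connected space fails to be strongly indecomposable. To my knowledge, this question, (A) and (B) have all remained open.

### New results

A continuum is *colocally connected at $x$* if every neighbourhood of $x$ contains an open neighbourhood of $x$ with connected complement.

**Theorem A.** *There are dense $G_\delta$ subsets $W_0\subset W$ of $\mathbb R^2$ such that $W$ is widely-connected and every compactification $\gamma W$ is colocally connected at every point of $W_0$. Consequently:*

1. *every non-dense subset of $\gamma W$ lies in a proper subcontinuum;*
2. *$\gamma W$ is decomposable;*
3. *$\gamma W$ has exactly one composant.*

Thus (A) and (B) have negative answers in ZFC, even for completely metrizable plane sets. So do Questions (A′), (D) and (E) of [3]. Theorem A also strengthens the main example of [3]: the composant containing the space is now the whole compactification.

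Section 5 of [3] also asks whether an indecomposable connected separable metrizable space has an indecomposable or irreducible compactification if it is (i) locally compact, (ii) planar, or (iii) a one-to-one image of $[0,\infty)$ or $\mathbb R$. Theorem A answers (ii). The next theorem answers (i) and (iii).

**Theorem B.** *There are indecomposable connected sets $R\subset R'\subset X\subset\mathbb R^3$ such that $R$ and $R'$ are one-to-one continuous images of $[0,\infty)$ and $\mathbb R$, respectively, $X$ is locally compact, and every compactification of any of the three is decomposable and has exactly one composant.*

### Method

We obtain $W$ by deleting countably many pairwise disjoint compact sets from the plane. Each is a short arc or is zero-dimensional. By Sierpiński's theorem, the complement of $W$ then contains only small continua, and this makes quasi-components large.

The main new ingredient is Lemma 2. It shows that arbitrarily short disjoint arcs can prevent a connected set from crossing the boundary of a large polygon, provided the set avoids one prescribed edge.

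Deleting disjoint arcs to obtain indecomposable sets goes back at least to Swingle [12, Example A]. Lipham [4] obtained his $G_\delta$ example by deleting countably many closed sets. The proof of Theorem B is independent of that of Theorem A. It borrows from [3, Example 4] the idea of linking quasi-components along a dense orbit.

## 2. Preliminaries

Write $S^2=\mathbb R^2\cup\{\infty\}$. We use the following classical facts.

* **(S)** A continuum covered by countably many pairwise disjoint closed sets lies in one of them (Sierpiński; [2, 6.1.27]).
* **(P)** If a compact subset of $S^2$ separates two points, then so does one of its components [10, Ch. V].
* **(J)** If two compact subsets of $S^2$ have connected complements and meet in at most one point, then their union has connected complement (Janiszewski; [10, Ch. V]). In particular, finite polygonal trees do not separate $S^2$.
* **(BB)** If $O$ is a proper open subset of a metric continuum, then the closure of each component of $O$ meets the boundary of $O$ [9, 5.6].

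**Lemma 1.** *Let $\gamma X$ be a compactification of $X$, let $G$ be open in $X$, and let $Q\neq\varnothing$ lie in one quasi-component of $X\setminus G$. Then some continuum in $\gamma X$ contains $\operatorname{cl}_{\gamma X}Q$ and misses $G$.*

*Proof.* The compact set $K=\operatorname{cl}_{\gamma X}(X\setminus G)$ misses $G$. Its clopen subsets restrict to clopen subsets of $X\setminus G$, so $Q$ lies in one quasi-component of $K$. Quasi-components of compact Hausdorff spaces are continua [2, 6.1.23]. ∎

A *grove* is a compact plane set that is the union of countably many pairwise disjoint finite polygonal trees. By (S), these trees are its components. A grove is nowhere dense by Baire's theorem, and its complement is connected by (P) and (J). The union of two groves that meet in at most one point is a grove.

## 3. Barriers made of short arcs

Let $F$ be a closed polygonal disc with a distinguished edge $B$, called its *base*. The arc $\Lambda=\overline{\partial F\setminus B}$ is its *roof*.

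**Lemma 2.** *Let $\varepsilon>0$, and let $\mathcal L$ be a countable family of lines. There is a pair $(Z,\mathcal A)$ with the following properties.*

* **(F1)** *$Z\subset F$ is a grove, and $\Lambda$ is a component of $Z$.*
* **(F2)** *$\mathcal A$ is a countable family of pairwise disjoint polygonal arcs in $Z\setminus\Lambda$, each of diameter less than $\varepsilon$.*
* **(F3)** *For each $L\in\mathcal L$, the set $(Z\setminus\Lambda)\cap L$ is countable. Moreover, if $A\in\mathcal A$ and $q\in A\cap L$, then $Z$ coincides with $A$ in a neighbourhood of $q$.*
* **(F4)** *Every connected set $C\subset\mathbb R^2\setminus(B\cup\bigcup\mathcal A)$ either lies in $\operatorname{int}F$ or misses $\operatorname{int}F$.*

We call such a pair an *$(\varepsilon,\mathcal L)$-filling* of $F$.

*Proof.* A *tent* is a closed triangle whose base is on the $x$-axis, whose apex is above that axis, and whose other two sides are vertical or have slope of absolute value greater than $1$. A tent of height $H$ has diameter less than $2H$.

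We first treat a tent $T$ with height $H$, base $B$ and roof $\Lambda$. Put $\delta=\varepsilon/4$, and use induction on $\lceil H/\delta\rceil$.

For $0<r<1$, let $T(r)$ be the image of $T$ under the homothety of ratio $r$ centred at the midpoint of $B$. Let $\Lambda(r)$ be its roof. These roofs are pairwise disjoint subsets of $T\setminus\Lambda$. As $r\uparrow1$, they converge to $\Lambda$, and $\operatorname{int}T(r)$ increases to $\operatorname{int}T$. Since $\partial T(r)\subset B\cup\Lambda(r)$, we have:

> $(*)$ If $r_n\uparrow1$ and a connected set misses $B$ and every $\Lambda(r_n)$, then it lies in $\operatorname{int}T$ or misses $\operatorname{int}T$.

*Case 1: $H\le2\delta$.* Choose $r_n\uparrow1$ so that neither segment of $\Lambda(r_n)$ lies in a line of $\mathcal L$. This excludes only countably many values of $r$. Take
$$\mathcal A=\{\Lambda(r_n):n\ge1\},\qquad Z=\Lambda\cup\bigcup\mathcal A .$$
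Properties (F1)–(F3) are immediate, and (F4) follows from $(*)$.

*Case 2: $H>2\delta$.* Choose $t\in(H-2\delta,H-\delta)$ such that the line $y=t$ is not in $\mathcal L$. This line meets $\bigcup\mathcal L$ in a countable set. We can therefore choose $t/H<r_1<r_2<\cdots$, tending to $1$, such that the two points $p_n^\pm$ of $\Lambda(r_n)$ at height $t$ lie on no line of $\mathcal L$. Put
$$A_n=\Lambda(r_n)\cap\{y\ge t\}.$$
This arc has diameter less than $4\delta=\varepsilon$.

The set $\Lambda(r_n)\cap\{y\le t\}$ consists of two disjoint segments $\sigma_n^\pm$, running from $p_n^\pm$ to $B$. Let $d_n>0$ be the distance from $\Lambda(r_n)$ to $\Lambda\cup\bigcup_{m\ne n}\Lambda(r_m)$. Choose two disjoint thin tents $T_n^\pm$, with apex $p_n^\pm$ and median $\sigma_n^\pm$, lying within distance $d_n/3$ of $\sigma_n^\pm$. They lie in $T\setminus\Lambda$, their bases lie in $B$, and
$$A_n\cap T_n^\pm=\{p_n^\pm\}.$$
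The sets $A_n\cup T_n^+\cup T_n^-$ converge to $\Lambda$. Each is at positive distance from the union of $\Lambda$ and all the others.

Since $t<H-\delta$, induction gives $(\varepsilon,\mathcal L)$-fillings $(Z_n^\pm,\mathcal A_n^\pm)$ of $T_n^\pm$. Put
$$Z=\Lambda\cup\bigcup_n(A_n\cup Z_n^+\cup Z_n^-),\qquad
\mathcal A=\bigcup_n\big(\{A_n\}\cup\mathcal A_n^+\cup\mathcal A_n^-\big).$$

The set $Z$ is compact, and each $A_n\cup Z_n^+\cup Z_n^-$ is a grove. This gives (F1). The arcs of $\mathcal A_n^\pm$ miss the roof of $T_n^\pm$, so they miss $A_n$. This gives (F2).

For (F3), let $L\in\mathcal L$. Each segment of $A_n$, and each segment of the roof of $T_n^\pm$, has $p_n^+$ or $p_n^-$ as an endpoint. Hence it meets $L$ in at most one point. Together with the induction hypothesis, this shows that $(Z\setminus\Lambda)\cap L$ is countable. A point of $A_n\cap L$ differs from $p_n^\pm$, so $Z$ coincides with $A_n$ near it. Near a point on an arc of $\mathcal A_n^\pm$, the set $Z$ coincides with $Z_n^\pm$, and the induction hypothesis applies.

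For (F4), let $C$ be connected and miss $B\cup\bigcup\mathcal A$. If $C$ lies in some $\operatorname{int}T_n^\pm$, then it lies in $\operatorname{int}T$. Otherwise, by induction, $C$ misses every $\operatorname{int}T_n^\pm$. Since
$$\Lambda(r_n)\subset A_n\cup\operatorname{int}T_n^+\cup\operatorname{int}T_n^-\cup B,$$
we can apply $(*)$. This completes the proof for tents.

For general $F$, the piecewise linear Schoenflies theorem [8] gives a homeomorphism $h$ of the plane that maps a tent $T$ piecewise linearly onto $F$, taking base onto base. Choose a countable family $\mathcal M$ of lines covering $T\cap h^{-1}(\bigcup\mathcal L)$. By uniform continuity, if $\varepsilon'$ is small enough, $h$ carries an $(\varepsilon',\mathcal M)$-filling of $T$ to an $(\varepsilon,\mathcal L)$-filling of $F$. ∎

## 4. Construction of $W$

Let $V_1,V_2,\ldots$ be a base of non-empty open sets for $\mathbb R^2$. Partition $\mathbb Q$ into dense sets $Q_1,Q_2,\ldots$. Let $\mathcal L$ consist of the lines $x=s$ and $y=s$ with $s\in\mathbb Q$. For either of these lines $L$, put $V(L)=V_k$, where $s\in Q_k$.

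At step $n\ge1$ we shall choose:

* a line $L_n\in\mathcal L$ and a closed segment $J_n\subset L_n$ with a distinguished endpoint $q_n$;
* a polygonal disc $F_n$ with base $B_n$;
* a $(1/n,\mathcal L)$-filling $(Z_n,\mathcal A_n)$ of $F_n$.

Put $G_0=\varnothing$ and $G_n=Z_1\cup\dots\cup Z_n$. We require:

* **(C1)** $J_n$ is an edge of $F_n$, and no other edge is horizontal or vertical. Also $B_n\ne J_n$ and $B_n\subset V(L_n)$.
* **(C2)** $F_n\cap G_{n-1}\subset\{q_n\}$, and the interior angle of $F_n$ at $q_n$ is acute.

Call the arcs in the families $\mathcal A_n$ *walls*. Write $J_n^\circ$ for $J_n$ without its endpoints. At every stage, the requirements have the following consequences.

**(a)** Each $G_n$ is a grove, by (C2) and induction.

**(b)** The walls in $\mathcal A_n$ miss $G_{n-1}$, because $q_n$ lies on the roof of $F_n$. Hence all walls are pairwise disjoint.

**(c)** The segments $J_n^\circ$ are pairwise disjoint and miss all walls. Indeed, $J_n^\circ$ misses $G_{n-1}$, which contains the earlier segments and walls. It misses the walls in $\mathcal A_n$ by (F2), and the later walls by (b).

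**(d)** For $L\in\mathcal L$, the set $G_n\cap L$ is the union of a countable set and the segments $J_m$ with $m\le n$ and $L_m=L$. This follows from (F3) and (C1).

### Tasks

The recursion will fulfil two kinds of task.

* **Type I.** For $L\in\mathcal L$ and a non-empty open interval $I\subset L$ with rational endpoints: arrange that $L_n=L$ and $J_n\cap I\ne\varnothing$ for some $n$.
* **Type II.** For a point $q$ on a wall and a unit vector $u$ with $q+\mathbb Ru\in\mathcal L$: arrange that, for some $n$, we have $q_n=q$ and $J_n$ leaves $q$ in direction $u$.

Tasks of type I are present from the start. By (F3), each step creates only countably many tasks of type II.

Label the tasks created at step $n\geq0$ by distinct pairs $(n,i)\in\mathbb N^2$, and order $\mathbb N^2$ in a single sequence. At each step, treat the first existing unfulfilled task. There always is one, since finitely many segments cannot fulfil all tasks of type I. Each task has finitely many predecessors, so every task is eventually fulfilled.

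### Step $n$

We first find $L_n\in\mathcal L$, a point $q=q_n\in L_n$, and a unit vector $u$ parallel to $L_n$ such that:

> $(**)$ Near $q$, the set $G_{n-1}$ is contained in a closed cone with vertex $q$ that does not contain the direction $u$.

The cone need not be convex.

Suppose the task is $(L,I)$, of type I. Since it is unfulfilled, (d) shows that $I\cap G_{n-1}$ is countable. Take $L_n=L$, any $q\in I\setminus G_{n-1}$, and either direction $u$ along $L$.

Suppose the task is $(q,u)$, of type II, with $q\in A\in\mathcal A_m$ and $m<n$. Take $L_n=q+\mathbb Ru$. We examine $G_{n-1}$ near $q$.

* By (b), $q\notin G_{m-1}$.
* By (F3), $Z_m$ coincides with $A$ near $q$. There it consists of one or two segments issuing from $q$. Neither has direction $u$, because $A\cap L_n$ is countable.
* If $m<j<n$ and $q\in Z_j$, then $q_j=q$ by (C2). Since our task is unfulfilled, $J_j$ leaves $q$ in a coordinate direction $u'\neq u$. Near $q$, the disc $F_j\supset Z_j$ is an acute sector with one side in direction $u'$. This sector does not contain the direction $u$.

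This proves $(**)$.

In either case, $(**)$ lets us choose a small thin closed triangle $\tau$ with an acute angle at $q$ and a side $J_n=[q,q+su]$, where $s>0$, such that
$$\tau\cap G_{n-1}\subset\{q\},\qquad V(L_n)\not\subset\tau .$$
Choose its other two sides to be neither horizontal nor vertical.

By (a) and (J), the open set $O=\mathbb R^2\setminus(G_{n-1}\cup\tau)$ is connected. It meets $V(L_n)$, because $G_{n-1}$ is nowhere dense. The midpoint $z$ of the side of $\tau$ opposite $q$ is not in $G_{n-1}$. Hence there is a polygonal arc from $z$ to a point of $V(L_n)\cap O$ that lies in $O$ except for $z$.

Thicken this arc to a narrow polygonal strip missing $G_{n-1}$. Do this so that one end of the strip is a short segment of $\partial\tau$ about $z$, the strip otherwise misses $\tau$, and its other end $B_n$ lies in $V(L_n)$. Choose its vertices so that no edge is horizontal or vertical.

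Let $F_n$ be the union of $\tau$ and the strip, with base $B_n$, and fill it using Lemma 2. Then (C1) and (C2) hold, and the task is fulfilled. This completes the recursion.

### The set and its complement

Let $\Sigma$ be the union of all walls. For $L\in\mathcal L$, put
$$E_L=L\setminus\bigcup\{J_n^\circ:L_n=L\}.$$
By the tasks of type I, $E_L$ is closed and nowhere dense in $L$. Define
$$W=\mathbb R^2\setminus\Big(\Sigma\cup\bigcup_{L\in\mathcal L}E_L\Big),
\qquad W_0=W\setminus\bigcup_nG_n .$$
By Baire's theorem, both are dense $G_\delta$ subsets of the plane.

**Lemma 3.** *Every non-degenerate continuum in $S^2\setminus W$ is a subarc of a wall.*

*Proof.* Let $L\in\mathcal L$. By (c), $\Sigma\cap L\subset E_L$. By the tasks of type II, each point of $\Sigma\cap L$ is isolated in $E_L$. Thus $E_L\setminus\Sigma$ is closed and nowhere dense in $L$. It follows that
$$\bigcup_{L\in\mathcal L}(E_L\setminus\Sigma)=\bigcup_{i\ge1}K_i$$
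for some compact zero-dimensional sets $K_i$.

Each set $K_i\setminus\bigcup_{j<i}K_j$ is open in $K_i$, so it is a countable disjoint union of clopen subsets of $K_i$. Together with (b), this expresses $S^2\setminus W$ as a countable union of pairwise disjoint compact sets: the walls, some zero-dimensional sets, and $\{\infty\}$. Now apply (S). ∎

## 5. Proof of Theorem A

**Proposition 4.** *$W$ is widely-connected.*

*Proof.* Suppose $W$ is disconnected. The two parts of a separation have disjoint open neighbourhoods in $S^2$. The complement of their union is a compact subset of $S^2\setminus W$ that separates $S^2$. By (P), one of its components separates $S^2$. By Lemma 3, that component is a point or a polygonal arc, which is impossible. So $W$ is connected.

Now let $C\subset W$ be connected and not dense. Then $C$ misses some $V_k$. Suppose that $C$ contains distinct points $a$ and $b$. We treat the case in which their second coordinates differ. The other case is identical, using vertical lines.

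Choose $s\in Q_k$ strictly between these coordinates. Let $L$ be the line $y=s$, so that $V(L)=V_k$. Choose $\eta>0$ smaller than the distances from $a$ and $b$ to $L$.

For each $n$ with $L_n=L$, write $J_n^\circ=I_n\times\{s\}$. We claim that there is a continuous $f_n:\mathbb R\to\mathbb R$, vanishing outside $I_n$, such that $|f_n|\le2^{-n}\eta$ and
$$(x,s+f_n(x))\notin C\qquad(x\in I_n).$$
The set $C$ misses $B_n\subset V_k$ and all walls, so (F4) leaves two possibilities.

* If $C\subset\operatorname{int}F_n$, then $C$ misses $J_n$. Take $f_n=0$.
* If $C$ misses $\operatorname{int}F_n$, push the midpoint of the edge $J_n$ slightly into $F_n$, keeping the endpoints fixed. The resulting two-segment arc lies in $\operatorname{int}F_n$ except for its endpoints, and it defines $f_n$.

The function
$$f=s+\sum_{n:\,L_n=L}f_n$$
is continuous and satisfies $|f-s|\le\eta$. The intervals $I_n$ are pairwise disjoint by (c), so the graph of $f$ misses $C$ over each $I_n$. The rest of the graph is $E_L$, which misses $W$. Thus the graph misses $C$ and separates $a$ from $b$. This contradicts the connectedness of $C$. ∎

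**Proposition 5.** *Let $x\in W_0$, and let $D'$ be an open round disc centred at $x$. There is a smaller concentric open disc $D$ such that $W\setminus D'$ lies in one quasi-component of $W\setminus D$.*

*Proof.* Let $r$ be the radius of $D'$, and choose $n>2/r$. Since $x\notin G_n$, we can choose $D$ of radius less than $r/2$ with $\overline D\cap G_n=\varnothing$. Every wall meeting $\overline D$ belongs to some $\mathcal A_m$ with $m>n$. It therefore has diameter less than $r/2$ and lies in $D'$.

Suppose that a clopen subset of $W\setminus D$ separates two points $a,b\in W\setminus D'$. As in Proposition 4, there is a compact set $S\subset S^2$ that separates $a$ from $b$ and misses $W\setminus D$. Then $S\cup\overline D$ also separates $a$ from $b$. By (P), so does some component $K$ of $S\cup\overline D$.

If $K$ missed $\overline D$, it would be a point or a polygonal arc by Lemma 3. Hence $K\supset\overline D$.

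Let $M$ be any component of $K\setminus\overline D$. By (BB), $\overline M$ meets $\overline D$, so $\overline M$ is a non-degenerate continuum. It lies in the closed set $S\setminus D$, which misses $W$. By Lemma 3, it lies in a wall. That wall meets $\overline D$, so $M\subset D'$.

It follows that $K\subset D'$. But $S^2\setminus D'$ is connected and contains $a$ and $b$. This contradicts the choice of $K$. ∎

*Completion of the proof.* Let $\gamma W$ be a compactification, let $x\in W_0$, and let $U$ be an open neighbourhood of $x$ in $\gamma W$. Choose a disc $D'$ centred at $x$ with $\operatorname{cl}_{\gamma W}(W\cap D')\subset U$. Proposition 5 and Lemma 1 give a continuum $K$ with $x\notin K$ and
$$\gamma W\setminus U\ \subset\ \operatorname{cl}_{\gamma W}(W\setminus D')\ \subset\ K .$$
Thus $\gamma W\setminus K$ is an open neighbourhood of $x$ inside $U$ with connected complement. This proves colocal connectedness at $x$.

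If $S\subset\gamma W$ is not dense, apply this to $U=\gamma W\setminus\overline S$ and a point of $W_0\cap U$. This proves (1). Since $\gamma W$ is the union of two proper closed sets, (1) implies (2). Applying (1) to two-point sets gives (3). ∎

## 6. Proof of Theorem B

### The spaces

Let $\Delta$ be the group of $2$-adic integers. It is a Cantor set, and every non-empty open subset of $\Delta$ contains infinitely many positive integers. A *coset* will mean a basic clopen set $c+2^k\Delta$. Let $g$ be the shift on $\Omega=\{0,1\}^{\mathbb Z}$.

There is a continuous map $\varphi:\Delta\to\Omega$ with the following property:

> $(\dagger)$ Each $\varphi(n)$, $n\in\mathbb Z$, is periodic. Every non-empty open subset of $\Omega$ meets the orbit of $\varphi(n)$ for all but finitely many $n\in\mathbb Z$.

To construct it, enumerate $\mathbb Z$ as $n_1,n_2,\ldots$, fix a metric on $\Omega$, and start with a constant map. At step $k$, choose a clopen neighbourhood of $n_k$ that omits $n_1,\ldots,n_{k-1}$ and on which the current map is constant. Replace its value there by a periodic point, within distance $2^{-k}$ of the old value, whose orbit is $2^{-k}$-dense. These locally constant maps converge uniformly to the required $\varphi$.

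Let $P$ be the mapping torus of $g$. Its points are classes $[\omega,t]$, with $\omega\in\Omega$ and $t\in\mathbb R$, subject to $[\omega,t+1]=[g\omega,t]$. For $c\in\Delta$, define three points of $\Delta\times P$:
$$a(c)=(c,[\varphi(c),-\tfrac14]),\qquad m(c)=(c,[\varphi(c),0]),\qquad b(c)=(c,[\varphi(c),\tfrac14]).$$

Form $Y$ from the disjoint union of $\Delta\times P$ and $\Delta\times[0,1]$ by identifying $(c,0)$ with $a(c)$ and $(c,1)$ with $b(c+1)$. Call the arc $\Gamma_c=\{c\}\times[0,1]$ a *bridge*. The space $Y$ is compact, metrizable and one-dimensional, so it embeds in $\mathbb R^3$ by the Menger–Nöbeling theorem. Its open subset
$$X=Y\setminus m(\Delta)$$
is locally compact.

For $n\in\mathbb Z$, let $p_n$ be the least period of $\varphi(n)$. Then
$$P_n=\{(n,[\varphi(n),t]):\tfrac14\le t\le p_n-\tfrac14\}$$
is an arc in $X$ from $b(n)$ to $a(n)$. Put
$$R=\bigcup_{n\ge0}(P_n\cup\Gamma_n),\qquad R'=\bigcup_{n\in\mathbb Z}(P_n\cup\Gamma_n).$$
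Traversing the arcs in order shows that these are one-to-one continuous images of $[0,\infty)$ and $\mathbb R$.

Every non-empty open subset of $\Omega$ contains two disjoint non-empty open sets. By $(\dagger)$, it therefore contains an orbit point of $\varphi(n)$ other than $\varphi(n)$ for all large $n$. This gives:

> $(\ddagger)$ For every $(c,\omega)\in\Delta\times\Omega$, there are positive integers $n_j\to c$ in $\Delta$ and points $\omega_j\to\omega$ such that $(n_j,[\omega_j,t])\in R$ whenever $|t|\le\frac12$.

Thus the closure of $R$ contains $\Delta\times P$. It also contains every bridge, so $R$ is dense in $Y$. In particular, $X$ is connected.

### Indecomposability

Let $C\subset X$ be connected and not dense in $Y$. We show that $C$ lies in a finite union of the closed nowhere dense sets
$$Y_c=(\{c\}\times P)\cup\Gamma_c.$$
Since $R$, $R'$ and $X$ are dense in $Y$, this will prove that all three are indecomposable.

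For a coset $U=c_0+2^k\Delta$, let $\rho_U(c)$ be the unique member of $U$ among $c,c-1,\ldots,c-2^k+1$. The map $\rho_U$ is continuous and finite-to-one, and
$$\rho_U(c)=\rho_U(c-1)\qquad(c\notin U).$$
Since $C$ misses a non-empty open subset of $Y$, one of the following two cases applies.

*Case 1: $C$ misses a set $U\times\{s\}\subset\Delta\times(0,1)$, where $U$ is a coset.*

On $Y\setminus(U\times\{s\})$, define $\psi$ to be $\rho_U(c-1)$ on $\{c\}\times P$ and on $\{c\}\times[0,s]$, and to be $\rho_U(c)$ on $\{c\}\times[s,1]$. The definitions agree on overlaps, so $\psi$ is a continuous map into $\Delta$. It is constant on $C$. Hence $C$ lies in finitely many $Y_c$.

*Case 2: $C$ misses $U\times S$, where $U$ is a coset and $S=\{[\omega,s]:\omega\in N\}$, with $0<s<1$ and $N\subset\Omega$ non-empty and clopen.*

Shrinking $N$ and $U$, we may assume that $\varphi(c),g^{-1}\varphi(c)\notin N$ for all $c\in U$. By $(\dagger)$, there is an integer $n\in U$ such that the periodic orbit of $\varphi(n)$ meets $N$. Let $t_-$ be the largest negative time, and $t_+$ the smallest positive time, at which $[\varphi(n),t]\in S$. Then $t_-<-1$ and $t_+>1$.

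Let $N'$ be the set of $\omega\in\Omega$ with these same two hitting times. It is a clopen neighbourhood of $\varphi(n)$, being defined by finitely many conditions of the form $g^i\omega\in N$ or $g^i\omega\notin N$. Shrink $U$ to a coset containing $n$ such that $\varphi(U)\subset N'$.

The map $(\omega,t)\mapsto[\omega,t]$ is open. It is injective on $N'\times(t_-,t_+)$, because the time until the next visit to $S$ is $t_+-t$, which determines $t$ and hence $\omega$.

For a clopen set $M\subset U\times N'$ and $t_-\le t_1<t_2\le t_+$, put
$$\operatorname{Box}(M;t_1,t_2)=\{(c,[\omega,t]):(c,\omega)\in M,\ t_1<t<t_2\}.$$
This set is open in $\Delta\times P$. By compactness, its boundary lies in its two ends, given by $t=t_1$ and $t=t_2$. Put $S'=\{[\omega,0]:\omega\in N'\}$.

Suppose first that $C$ contains a point $(c,[\omega,0])\in U\times S'$. Then $\omega\ne\varphi(c)$, since $C\subset X$. Choose a clopen neighbourhood $M\subset U\times N'$ of $(c,\omega)$ that misses the graph of $\varphi$. By the injectivity above, $\operatorname{Box}(M;t_-,t_+)$ contains no endpoint of a bridge. It is therefore open in $Y$, and its boundary lies in $U\times S$. So it contains $C$. Projecting to $\Delta$ gives $C\subset\{c\}\times P$.

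Otherwise, $C$ lies in $Y'=Y\setminus(U\times(S\cup S'))$. The set
$$H=\operatorname{Box}(U\times N';t_-,0)$$
is clopen in $Y'\cap(\Delta\times P)$. It contains $a(c)$ for every $c\in U$, and it contains no $b(c)$. Define $\psi:Y'\to\Delta$ by
$$\psi=\begin{cases}
\rho_U(c)&\text{on }\Gamma_c\text{ and at points }(c,z)\in H,\\
\rho_U(c-1)&\text{at points }(c,z)\in(\Delta\times P)\setminus H.
\end{cases}$$
The definitions agree at both endpoints of every bridge, so $\psi$ is continuous. Again it is constant on $C$, and $C$ lies in finitely many $Y_c$.

### Compactifications

Consider the non-empty open subset
$$G=\{(c,[\omega,t]):c\in\Delta,\ \omega\in\Omega,\ \tfrac13<t<\tfrac23\}$$
of $Y$. For $n\ge0$, apply $(\ddagger)$ to $(n,\varphi(n))$. The arcs
$$\{(n_j,[\omega_j,t]):|t|\le\tfrac14\}$$
lie in $R\setminus G$, and their endpoints converge to $a(n)$ and $b(n)$. Hence $a(n)$ and $b(n)$ lie in the same quasi-component of $R\setminus G$. The bridge $\Gamma_n$ joins $a(n)$ to $b(n+1)$. Therefore
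$$Q=\bigcup_{n\ge0}\Gamma_n$$
lies in one quasi-component of $R\setminus G$.

Let $X'$ be any of $R,R',X$, and let $\gamma X'$ be a compactification. Then $Q$ lies in one quasi-component of $X'\setminus G$. By Lemma 1, some proper subcontinuum of $\gamma X'$ contains the closure of $Q$.

This closure contains the non-empty open subset $X'\cap(\Delta\times(0,1))$ of $X'$, so it has non-empty interior in $\gamma X'$. Thus $\gamma X'$ is decomposable.

Finally, every irreducible compactification of an indecomposable connected space is indecomposable [3, Theorem 6(iii)]. Hence $\gamma X'$ is not irreducible, so it has exactly one composant. ∎
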